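\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Anosov diffeomorphisms of codimension two]{A Topological Characterization of Algebraic Anosov Diffeomorphisms in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Anosov diffeomorphism with a two-dimensional stable or unstable bundle is topologically conjugate to an affine map of an infranilmanifold if and only if it has global product structure and every lift of every positive iterate to the universal cover has a fixed point. The characterization applies to all Anosov diffeomorphisms in dimension at most five. Earlier criteria beyond codimension one require pinching, a geometric structure, a growth estimate, or a virtually nilpotent fundamental group. The proof compares two critical rates of H\"older continuity on the space of stable leaves. If they agree, the product structure is polynomial. If they differ, the leaf space maps onto a tree, and we show that this tree is a line.
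\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call an Anosov diffeomorphism $f$ of a closed connected manifold $M$ \textit{algebraic} if it is topologically conjugate to a hyperbolic affine diffeomorphism of an infranilmanifold. A conjecture going back to Anosov and Smale (\cite{S}) asserts that every Anosov diffeomorphism is algebraic. Franks and Newhouse (\cite{F}, \cite{Nh}) proved this in \textit{codimension one}, that is, when the stable or the unstable bundle is one-dimensional. Franks and Manning (\cite{M}) treated the case in which $M$ is already an infranilmanifold. This paper concerns \textit{codimension two}, where one of the bundles is two-dimensional and the dimension of $M$ is arbitrary.

Most approaches to the conjecture pass through \textit{global product structure}: in the universal cover, each stable leaf meets each unstable leaf in exactly one point. Brin and Manning (\cite{B}, \cite{BM}) obtained this property, together with polynomial growth of $\pi_1(M)$, from a pinching condition on the spectrum of $Df$. They showed that the two properties together force $f$ to be algebraic. Nekrashevych (\cite{Nk}) extended their work to locally connected Smale spaces, with a topological form of pinching. Kalinin--Sadovskaya and Zhang (\cite{KS}, \cite{Z}) classified the smooth, transitive, uniformly quasiconformal case. Hammerlindl (\cite{H}) showed that $f$ is algebraic exactly when its global product structure satisfies a polynomial estimate, and raised the question of whether the estimate is needed.

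We show that in codimension two the estimate may be replaced by a qualitative condition. Say that $f$ is \textit{full} if, for every $n\geq 1$, every lift of $f^n$ to the universal cover has a fixed point. In the language of Nielsen theory, no iterate has an empty fixed point class.

\begin{theorem}\label{main}
A $C^1$ Anosov diffeomorphism of codimension two is algebraic if and only if it has global product structure and is full.
\end{theorem}

\noindent Nothing is assumed about transitivity, the spectrum, or $\pi_1(M)$. Together with the Franks--Newhouse theorem, this gives:

\begin{corollary}
An Anosov diffeomorphism of a closed manifold of dimension at most five is algebraic if and only if it has global product structure and is full.
\end{corollary}

The first half of the proof does not use fullness. By a \textit{tree} we mean a Hausdorff, locally arcwise connected space with more than one point, in which any two points are joined by exactly one arc.

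\begin{theorem}\label{treethm}
Suppose that $f$ has global product structure and $\dim E^u=2$. Let $A$ be the space of stable leaves in the universal cover, and $G$ the group of all lifts of all powers of $f$. Then $f$ is algebraic, or there are a tree $T$ with an action of $G$ and an equivariant continuous surjection $\pi:A\to T$ under which connected open sets have connected preimages.
\end{theorem}

In Section 3 we define two critical rates and show that $f$ is algebraic when they coincide. In Section 4 we construct the tree from a rate lying between them. We then use fullness to equip the tree with an invariant length and to exclude branch points. In Section 5 we deduce that $\pi_1(M)$ is virtually nilpotent.

\begin{remark}
These results fall short of the Anosov--Smale conjecture in codimension two. Both conditions in Theorem \ref{main} are necessary, but we do not prove that they always hold, nor that the first implies the second. Fullness enters only through Lemma \ref{full}.
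\end{remark}

\section{Background on Global Product Structure}

From now on $f$ has global product structure. We will use the following two criteria. In both, the algebraic models are understood to be affine maps (cf.\ \cite{Dk}).

\begin{theorem}\label{known}
The diffeomorphism $f$ is algebraic if either of the following holds.
\begin{enumerate}
\item[\emph{1)}] \emph{(\cite{BM}; see also \cite[Theorem 2.5]{H} and \cite{Nk}.)} The group $\pi_1(M)$ is virtually nilpotent.
\item[\emph{2)}] \emph{(\cite[Theorem 1.1]{H}.)} For $x,y$ in the universal cover, the leafwise distances from $x$ and from $y$ to $W^u(x)\cap W^s(y)$ are bounded by a fixed polynomial in $d(x,y)$.
\end{enumerate}
\end{theorem}

Choose an adapted metric and constants $1<\lambda\leq\Lambda$ such that $Df$ on $E^u$ and $Df^{-1}$ on $E^s$ multiply lengths by factors between $\lambda$ and $\Lambda$. Let $X$ be the universal cover and $\Gamma$ the deck group. An element of $G$ has \textit{degree} $n$ if it covers $f^n$. Fix $F\in G$ of degree one, so that the elements of degree $n$ form the coset $\Gamma F^n$. The word \textit{translate} always refers to $\Gamma$.

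Global product structure identifies $X$ with a product $A\times B$ of Euclidean spaces. The unstable leaves are the sets $A\times\{b\}$, the stable leaves are the sets $\{a\}\times B$, and $G$ acts on each factor. In particular, $M$ is aspherical.

For $n\in\mathbb{Z}$, let $d_{b,n}(a,a')$ be the distance from $F^n(a,b)$ to $F^n(a',b)$ in their unstable leaf. Let $\bar d_{a,n}(b,b')$ be the distance from $F^n(a,b)$ to $F^n(a,b')$ in their stable leaf. We omit $n$ when it is $0$. These are proper geodesic metrics on $A$ and $B$, jointly continuous in all arguments, and
\[
\lambda d_{b,n}\leq d_{b,n+1}\leq\Lambda d_{b,n},\qquad
\lambda\bar d_{a,n+1}\leq\bar d_{a,n}\leq\Lambda\bar d_{a,n+1}.
\]
If $g$ has degree $k$, then $d_{gb,n}(ga,ga')=d_{b,n+k}(a,a')$, and likewise for $\bar d$. Since $\Gamma$ acts cocompactly on $X$, there is an integer $K\geq1$ such that, for every $n$,
\begin{equation}\label{square}
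d_{b,n}(a,a')\leq1,\ \ \bar d_{a,n}(b,b')\leq1
\quad\Longrightarrow\quad
d_{b',n}(a,a')\leq K,\ \ \bar d_{a',n}(b,b')\leq K.
\end{equation}
The unstable leaves have polynomial growth: the size of a $1$-separated subset of a $d_b$-ball of radius $r$ is bounded by a polynomial in $r$. Indeed, if $\lambda^n\geq r$, then $F^{-n}$ carries such a set to a $\Lambda^{-n}$-separated subset of a unit ball.

\begin{lemma}\label{dense}
The group $\Gamma$ acts freely on $A$. If $\Gamma'\leq\Gamma$ has finite index and is normal in $G$, then every $\Gamma'$-orbit is dense in $A$.
\end{lemma}

\begin{proof}
Stable leaves in $M$ are simply connected, which gives the first statement. Choose a compact set $Q=Q_A\times Q_B$ with $\Gamma'Q=X$, and let $R$ bound the $d_b$-diameter of $Q_A$ for $b\in Q_B$. Every $\Gamma'$-orbit in $A$ meets $Q_A$, so for every $(a,b)$ it comes within $d_b$-distance $R$ of $a$. As $F^n$ permutes the orbits, the same holds for $d_{b,n}$. Now let $n\to\infty$.
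\end{proof}

\begin{lemma}\label{full}
Suppose that $f$ is full, and let $n\geq1$.
\begin{enumerate}
\item[\emph{1)}] If $g$ has degree $n$, then the maps $g^{-k}:A\to A$ converge to a constant, uniformly on compact sets.
\item[\emph{2)}] The elements of degree $n$ form finitely many orbits under conjugation by any finite index subgroup of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ fixes $(a,b)$, then $g^{-1}$ fixes $a$ and is a contraction for $d_b$. For the second part, note that $f^n$ has finitely many fixed points, and that a lift of $f^n$ is determined by a point that it fixes.
\end{proof}

\section{The Critical Rates}

In this section the dimension of $A$ is arbitrary.

\begin{definition}
For $s>1$, let $\cH_s$ be the set of functions $u:A\to\R$ with the following property. For each compact $Q\subset X$ there is a constant $C$ such that
\[
|u(a)-u(a')|\leq Cs^{-n}\quad\text{whenever }(a,b)\in Q,\ n\geq0,\ d_{b,n}(a,a')\leq1.
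\]
\end{definition}

These functions are continuous. The set $\cH_s$ is $G$-invariant, and a locally Lipschitz function of finitely many members of $\cH_s$ is again a member.

It suffices to verify the definition for a single $b=b_0$. Indeed, for $(a,b)\in Q$ and large $n$ we have $\bar d_{a,n}(b,b_0)\leq1$. By \eqref{square}, a unit step for $d_{b,n}$ may then be replaced by $K$ unit steps for $d_{b_0,n}$, all within a fixed compact set. The remaining values of $n$ affect only the constant.

\begin{lemma}\label{cutoff}
Let $u\in\cH_s$ and let $W$ be a component of $\{u>0\}$. The function equal to $u$ on $W$ and to $0$ elsewhere belongs to $\cH_s$.
\end{lemma}

\begin{proof}
If exactly one of $a,a'$ lies in $W$, then a $d_{b,n}$-geodesic between them meets $\partial W$, where $u$ vanishes. Thus the constant $C$ at most doubles.
\end{proof}

\begin{definition}
The \textit{lower critical rate} $s_0$ is the supremum of those $s$ for which $\cH_s$ contains a nonzero function with compact support. The \textit{upper critical rate} $s_1$ is the supremum of those $s$ for which $\cH_s$ contains a nonconstant function.
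\end{definition}

Functions that are Lipschitz for some $d_b$ lie in $\cH_\lambda$. Subdividing geodesics shows that $\cH_s$ consists of constants when $s>\Lambda$. Hence $\lambda\leq s_0\leq s_1\leq\Lambda$. These rates are counterparts, in terms of functions, of the lower and upper exponents that Nekrashevych defines by means of chains (\cite{Nk}).

\begin{example}
Let $f$ be a hyperbolic toral automorphism with exactly two expanding eigenvalues $1<\lambda_1<\lambda_2$. Then $s_0=\lambda_1$ and $s_1=\lambda_2$. For $s$ between these numbers, the members of $\cH_s$ depend only on the faster coordinate, and the tree constructed below is the space of slow eigenlines. $\blacksquare$
\end{example}

\begin{lemma}\label{rates}
Let $1<s<s_0$ and $t>s_1$. There are constants $c>0$ and $C\geq1$ such that for all $a,a',b$ and all $n\geq0$:
\begin{enumerate}
\item[\emph{1)}] if $d_b(a,a')\geq1$, then $d_{b,n}(a,a')\geq cs^n$;
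\item[\emph{2)}] if $d_b(a,a')\leq1$, then $d_{b,n}(a,a')\leq Ct^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact $Q=Q_A\times Q_B$ with $\Gamma Q=X$. Take a nonzero $u\in\cH_s$ with compact support. By Lemma \ref{dense}, some finite sum $v$ of translates of $|u|$ has a positive minimum on $Q_A$. Choose $R\geq1$ so that $v(a')=0$ whenever $(a,b)\in Q$ and $d_b(a,a')\geq R$. For such points, follow a $d_{b,n}$-geodesic from $a$ to $a'$ until it first reaches $d_b$-distance $R$ from $a$. This portion lies in a fixed compact set, and can be divided into at most $2d_{b,n}(a,a')$ unit steps. Each step changes $v$ by $O(s^{-n})$, so $d_{b,n}(a,a')\geq c's^n$ for a constant $c'>0$. By equivariance this holds whenever $d_b(a,a')\geq R$. Applying it after $F^j$, where $\lambda^j\geq R$, proves part 1.

For part 2, define a pseudometric
\[
\delta_b(a,a')=\inf\sum_{i=1}^m t^{-n_i}.
\]
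The infimum is over chains $a=a_0,\dots,a_m=a'$ and integers $n_i\geq0$ with $d_{b,n_i}(a_{i-1},a_i)<1$. The function $\delta_b(a,\cdot)$ belongs to $\cH_t$, since we need only check the definition for this $b$. It is therefore constant, and $\delta_b=0$.

So each triple $(a,a',b)$ admits a chain with $\sum t^{-n_i}<1$, and in this chain every $n_i$ is positive. The same intermediate points and integers serve for all nearby triples. By cocompactness there is an $N$ such that we may take all $n_i\leq N$ whenever $d_b(a,a')\leq1$. Choose $C$ so that part 2 holds for $n\leq N$. For larger $n$, induction gives
\[
d_{b,n}(a,a')\leq\sum_i Ct^{n-n_i}\leq Ct^n.\qedhere
\]
\end{proof}

The next result is a pinching argument in the tradition of \cite{B}, \cite{BM} and \cite{Nk}. It involves only the unstable rates.

\begin{proposition}\label{equal}
If $s_0=s_1$, then $f$ is algebraic.
\end{proposition}

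\begin{proof}
Choose $1<s<s_0<t$ so close together that $\Lambda^\beta<s$, where $\beta=\log(t/s)/\log\lambda$. Let $c,C$ be given by Lemma \ref{rates}.

Let $x,y\in X$. By local product structure they are joined by a chain of $\ell\geq2$ steps, each of length at most $1$ in a stable or an unstable leaf, with $\ell=O(d(x,y)+1)$. For $k\geq1$, let $n$ be the least integer with $\lambda^n\geq2K\ell\Lambda^k$. Then $(t/s)^n\leq(2\lambda K\ell\Lambda^k)^\beta$. Since $\Lambda^\beta<s$, we may choose $k=O(\log\ell)$ so that
\begin{equation}\label{choice}
2KC\ell\,t^n<cs^{n+k-1}.
\end{equation}
Fill in the stable steps by geodesics for the metrics $\bar d_a$, and the unstable steps by geodesics for the metrics $d_{b,n}$. This gives a path $(a(\tau),b(\tau))$, $0\leq\tau\leq1$, from $x$ to $y$. Put $A_\tau=a([0,\tau])$ and $B_\tau=b([0,\tau])$, and let
\[
D(\tau)=\max\{d_{b,-k}(a,a'):a,a'\in A_\tau,\ b\in B_\tau\}.
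\]
The function $D$ is continuous and $D(0)=0$. We claim that $D(\tau)\leq1$ implies $D(\tau)\leq1/\lambda$.

Assume $D(\tau)\leq1$. The stable parts of the path up to time $\tau$ can be divided into at most $2\ell\Lambda^k$ pieces whose images under $F^{-k}$ have length at most $1$. Applying \eqref{square} to each piece gives
\begin{equation}\label{stable}
\bar d_{a,-k}(b,b')\leq2K\ell\Lambda^k\qquad(a\in A_\tau,\ b,b'\in B_\tau).
\end{equation}
Hence $\bar d_{a,n}(b,b')\leq1$ for these points. The unstable parts can be divided into at most $2C\ell t^n$ pieces whose images under $F^n$ have length at most $1$. A second application of \eqref{square} gives
\[
d_{b,n}(a,a')\leq2KC\ell\,t^n\qquad(a,a'\in A_\tau,\ b\in B_\tau).
\]
By \eqref{choice} and part 1 of Lemma \ref{rates}, applied after $F^{1-k}$, we obtain $d_{b,1-k}(a,a')<1$. This proves the claim.

By continuity, $D(1)\leq1$. The point $(a(1),b(0))$ is therefore at unstable distance at most $\Lambda^k$ from $x$. By \eqref{stable}, it is at stable distance at most $2K\ell\Lambda^k$ from $y$. Both bounds are polynomial in $d(x,y)$, so Theorem \ref{known} applies.
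\end{proof}

\section{The Quotient Tree}

For the rest of the paper $\dim E^u=2$, so that $A$ is a plane. The use of winding numbers to detect maps that factor through trees appears, in a metric setting, in work of Wenger--Young and Z\"ust (\cite{WY}, \cite{Zu}).

\begin{proof}[Proof of Theorem \ref{treethm}]
By Proposition \ref{equal} we may fix $s$ with $s_0<s<s_1$. Identify two points of $A$ if every member of $\cH_s$ takes the same value at both. Let $\pi:A\to T$ be the quotient map, and give $T$ the weakest topology in which the members of $\cH_s$ are continuous. Then $T$ is Hausdorff and has more than one point, $\pi$ is continuous, and $G$ acts on $T$ by homeomorphisms.

Since $\cH_s$ is closed under minima, the sets $\pi\{u>0\}$ form a base for $T$. By Lemma \ref{cutoff}, so do the sets $\pi(W)$, where $W$ is a \textit{connected} set of the form $\{u>0\}$. Call these sets basic. They are path connected, so $T$ is locally arcwise connected. If $O\subset T$ is open, then each component of $\pi^{-1}(O)$ is a union of such sets $W$, and the images of the components are disjoint open sets. Thus $\pi^{-1}(O)$ is connected when $O$ is.

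As $T$ is arcwise connected, it remains to show that it contains no simple closed curve $\Sigma$. Suppose it does. By the Stone--Weierstrass theorem there is a map $w:T\to\R^2$, with coordinates in $\cH_s$, such that $w|_\Sigma$ misses the origin and winds once around it. Divide $\Sigma$ into arcs, each lying in a basic set that $w$ maps into a disc missing the origin. Lift the division points to $A$, and join consecutive lifts within the preimages of these basic sets. We obtain a polygonal loop $\sigma$ in $A\cong\R^2$ on which $w\pi$ has winding number one.

The union of $\sigma$ with its bounded complementary components is simply connected, so $w\pi$ vanishes at some point $a$ of one of these components. Let $\varepsilon>0$ be the minimum of $|w\pi|$ on $\sigma$. The component of $\{\varepsilon-|w\pi|>0\}$ containing $a$ is bounded. Lemma \ref{cutoff} now yields a nonzero member of $\cH_s$ with compact support, contradicting $s>s_0$.
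\end{proof}

From now on we fix such a tree $T$ and \textit{assume that $f$ is full}.

Write $[x,y]$ for the arc from $x$ to $y$. A \textit{direction} with \textit{base} $t$ is a component of $T\setminus\{t\}$. It is open and arcwise connected, and its closure is obtained by adding $t$. A \textit{branch point} is the base of at least three directions. Let $T_0$ be the set of points that are the base of at least two. This set is nonempty and $G$-invariant, and it contains the arc between any two of its points. By Lemma \ref{dense}, every $\Gamma$-orbit is dense in $T$. We will repeatedly use the following observation.

\begin{quote}
$(\ast)$ If $D$ is a direction with base $z$ and $t\in D$, then every direction at $t$ that misses $z$ has its closure in $D$.
\end{quote}

\begin{lemma}\label{nonest}
No element of positive degree maps a nondegenerate arc of $T$ into itself.
\end{lemma}

\begin{proof}
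Any arc $I$ lies in $\pi(P)$ for some path $P$ in $A$. If $gI\subset I$, then $I\subset g^{-k}I\subset\pi(g^{-k}P)$ for all $k$. By Lemma \ref{full}, $I$ lies in every neighborhood of a single point.
\end{proof}

\begin{proposition}\label{nobranch}
The tree $T$ has no branch points.
\end{proposition}

In the next three lemmas we assume, toward a contradiction, that $T$ has a branch point. Branch points are then dense.

Call a direction \textit{small} if every direction contains a translate of it, and \textit{large} otherwise. Call a nondegenerate oriented arc $[x,y]\subset T_0$ \textit{good} if the direction at $x$ containing $y$ is small. These notions are $G$-invariant because $\Gamma$ is normal in $G$.

\begin{lemma}\label{split}
Every nondegenerate arc in $T_0$ is the union of at most two good arcs.
\end{lemma}

\begin{proof}
We first show that two large directions $D_1,D_2$ must meet. Let $D_i'$ be a direction containing no translate of $D_i$. After a translation, $D_1'$ and $D_2'$ meet, so they share a branch point. By $(\ast)$, some direction $D'$ at this point lies in both. Suppose that $D_1$ and $D_2$ are disjoint. Then they lie in different directions at the base $t$ of $D_1$. Choose $\gamma\in\Gamma$ with $\gamma t\in D'$. By $(\ast)$, $D'$ contains $\gamma D_1$ or $\gamma D_2$, a contradiction.

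Now let $[x,y]\subset T_0$, ordered from $x$ to $y$. It suffices to find a point of this arc at which all directions meeting the arc are small. Suppose there is none. Then each point is either \textit{forward}, meaning that its direction containing $y$ is large, or \textit{backward}, meaning that its direction containing $x$ is large. By the first paragraph, every forward point precedes every backward point. Also $x$ is forward and $y$ is backward. Let $t_0$ be the point dividing the two sets. By symmetry we may assume that it is forward.

We claim that $t_0$ lies in the closure of every large direction $D$. Otherwise $\overline D$ lies in a single direction at $t_0$. This must be the one containing $y$, since that direction is large and so meets $D$. If $z$ is the base of $D$, then $[t_0,z]$ and $[t_0,y]$ share an initial segment. Choose $t'\notin\overline D$ in the interior of this segment. Then $D$ lies in the direction at $t'$ containing $z$, so it misses the direction at $t'$ containing $t_0$. The latter is large because $t'$ is backward. This contradiction proves the claim.

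By invariance, the dense set $\Gamma t_0$ lies in the closure of the large direction at $t_0$. But $t_0\in T_0$, so another direction at $t_0$ misses that closure.
\end{proof}

\begin{lemma}\label{concat}
Let $I=[x,y]$ and $I'=[x',y']$ be good arcs, and let $k\in\mathbb{Z}$. There is an element $g$ of degree $k$ such that $x,y,gx',gy'$ are distinct and lie in this order on an arc. The arc $[x,gy']$ is good.
\end{lemma}

\begin{proof}
Take a direction at $y$ that misses $x$. By $(\ast)$, it contains the closure of another direction $D$. Let $D'$ be the direction at $x'$ containing $y'$. Since $F^kD'$ is small, $gD'\subset D$ for some $g\in\Gamma F^k$. The arc from $x$ to $gy'$ passes through $y$, and then enters $gD'$ through its base $gx'$. It is good because it begins with $I$.
\end{proof}

We next construct a length on $T$ by an averaging of Patterson type (\cite{P}). Trees on which an automorphism acts by a homothety are familiar from the theory of free and hyperbolic groups. Levitt and Lustig (\cite{LL}) used such trees to produce infinitely many twisted conjugacy classes, and Step 3 below is an argument of that kind.

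\begin{lemma}\label{length}
There are $\kappa>1$ and a lower semicontinuous pseudometric $\rho:T\times T\to[0,\infty]$ with the following properties.
\begin{enumerate}
\item[\emph{1)}] It is additive along arcs and finite on $T_0\times T_0$.
\item[\emph{2)}] $\rho(gx,gy)=\kappa^{\deg g}\rho(x,y)$ for all $g\in G$.
\item[\emph{3)}] There are good arcs $[x,y]$ with $\rho(x,y)$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: counting and averaging.} Fix $z\in T_0$ and a finite generating set $S$ of $\Gamma$. Since $\Gamma z$ meets every direction, every arc in $T_0$ lies in an arc joining two points of $\Gamma z$. It is therefore covered by finitely many translates of the arcs $[z,\gamma z]$, $\gamma\in S$. By Lemma \ref{split}, there is a finite set $\cE$ of good arcs such that every arc $I\subset T_0$ can be divided into finitely many subarcs, each contained in a translate of a member of $\cE$. Let $\nu(I)$ be the least number of subarcs needed, with $\nu=0$ on points. Then $\nu$ is monotone and $\Gamma$-invariant. If $I$ is divided into two subarcs $I'$ and $I''$, then
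\[
\nu(I)\leq\nu(I')+\nu(I'')\leq\nu(I)+1.
\]

Let $N_n=\max_{E\in\cE}\nu(F^nE)\geq1$. Then $\nu(F^nI)\leq N_n\nu(I)$, so the sequence $N_n$ is submultiplicative. Thus $\kappa=\lim N_n^{1/n}\geq1$ exists and $N_n\geq\kappa^n$. The series $Z(r)=\sum_{n\geq0}N_nr^{-n}$ converges for $r>\kappa$, and tends to infinity as $r\searrow\kappa$. Taking limits along a fixed nonprincipal ultrafilter on a sequence $r\searrow\kappa$, put
\[
\mu(I)=\lim\frac1{Z(r)}\sum_{n\geq0}r^{-n}\nu(F^nI),\qquad
\eta=\lim\frac1{Z(r)}\sum_{n\geq0}r^{-n}\in[0,1].
\]
Then $\mu$ is monotone, $\mu\leq\nu$, and $\sum_{E\in\cE}\mu(E)\geq1$. Moreover
\begin{equation}\label{add}
\mu(gI)=\kappa^{\deg g}\mu(I),\qquad
\mu(I)\leq\mu(I')+\mu(I'')\leq\mu(I)+\eta.
\end{equation}
In particular, $\mu[x,y]$ is a pseudometric on $T_0$.

\textit{Step 2: $\mu$ is unbounded on good arcs.} If $\eta=0$, then $\mu$ is additive. By Lemma \ref{concat}, there are good arcs containing arbitrarily many disjoint translates of an $E\in\cE$ with $\mu(E)>0$.

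Suppose that $\eta>0$. By Lemma \ref{concat}, there is a good arc $J$ containing a translate of $FE$ for every $E\in\cE$. There is also a good arc $J_m$ containing $m$ disjoint translates of $J$. For $n\geq0$, no translate of $F^nJ$ lies in a member $E$ of $\cE$. Otherwise an element of degree $n+1$ would map $E$ into itself, contrary to Lemma \ref{nonest}. In any admissible division of $F^nJ_m$, each of the $m$ translates of $F^nJ$ therefore contains a division point. Hence $\nu(F^nJ_m)\geq m$ for all $n\geq0$, and $\mu(J_m)\geq\eta m$.

\textit{Step 3: $\kappa>1$.} Suppose that $\kappa=1$. Then $G$ acts isometrically on $(T_0,\mu)$. The number $|g|=\lim_k\mu[x,g^kx]/k$ is finite, independent of $x$, and invariant under conjugation. By Lemma \ref{full}, it is bounded on the elements of degree one.

Given a good arc $I=[x,y]$, apply Lemma \ref{concat} with $I'=I$ and degree one. The arc $[x,gx]$ begins with $I$, so $[gx,g^2x]$ begins with $gI$. These two arcs thus meet only at $gx$. It follows that the points $g^kx$, $k\geq0$, occur in order along a ray. By \eqref{add}, $|g|\geq\mu(I)-1$. This contradicts Step 2.

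\textit{Step 4: extension to $T$.} Since $\kappa>1$ and $Z(r)\to\infty$, we have $\eta=0$, and $\mu$ is additive. Pulling back an admissible division of $F^nI$ shows that every arc $I\subset T_0$ can be divided into subarcs with $\mu\leq\kappa^{-n}$. For $x,y\in T$, define $\rho(x,y)$ to be the supremum of $\mu(I)$ over the arcs $I$ in $[x,y]\setminus\{x,y\}$, with $\rho(x,x)=0$. The fine divisions just described show that $\rho$ agrees with $\mu$ on $T_0$ and is additive along arcs. It is therefore a pseudometric, possibly taking infinite values.

If $I\subset[x,y]\setminus\{x,y\}$, then $I\subset[x',y']$ for all $x'$ near $x$ and $y'$ near $y$, because directions are open. Thus $\rho$ is lower semicontinuous. Properties 2 and 3 follow from \eqref{add} and Step 2.
\end{proof}

The contradiction now comes from the incompatibility of frequent branching with polynomial growth.

\begin{proof}[Proof of Proposition \ref{nobranch}]
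Suppose that $\pi(z)$ is a branch point, where $z\in A$. Write $\rho(a,a')$ for $\rho(\pi a,\pi a')$. Choose a compact $Q=Q_A\times Q_B$ with $z\in Q_A$ and $\Gamma Q=X$.

Given $(a,b)\in X$, choose for each $n\geq0$ an element $g_n$ of degree $-n$ with $(a,b)\in g_nQ$. Then $d_{b,n}(a,g_nz)$ is bounded, so $g_nz\to a$. The element $g_n^{-1}g_{n+1}$ has degree $-1$ and carries $Q$ to a set meeting $Q$. There are only finitely many such elements, so $\rho(g_nz,g_{n+1}z)=O(\kappa^{-n})$, uniformly in $(a,b)$. By summation and lower semicontinuity, there is a constant $C_0$ such that
\begin{equation}\label{near}
\rho(\gamma z,a)\leq C_0\qquad\text{whenever }\gamma\in\Gamma,\ (a,b)\in\gamma Q.
\end{equation}
In particular, $\rho$ is finite. If $d_b(a,a')\leq1$, $(a,b)\in\gamma Q$ and $(a',b)\in\gamma'Q$, then $\gamma^{-1}\gamma'$ lies in a fixed finite set. So there is a constant $C_1$ such that
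\begin{equation}\label{lip}
d_b(a,a')\leq1\quad\Longrightarrow\quad\rho(a,a')\leq C_1.
\end{equation}

Let $(x|y)_w=\frac12(\rho(w,x)+\rho(w,y)-\rho(x,y))$. Since $\rho$ is additive along the arcs of a tree,
\begin{equation}\label{hyp}
(x|y)_w\geq\min\{(x|v)_w,(v|y)_w\}.
\end{equation}
Fix $L>2C_0+C_1$. The closure of every direction contains a translate of every good arc. By Lemma \ref{length}, there are thus $y_1,y_2,y_3\in A$, projecting into different directions at $\pi(z)$, with $\rho(z,y_i)\geq L+C_0$.

Fix $b\in B$. For each $a\in A$ choose $\gamma$ with $(a,b)\in\gamma Q$, and call the points $a_i=\gamma y_i$ the \textit{successors} of $a$. By compactness of $Q$ and \eqref{near}, there is an $R$ independent of $a$ such that
\[
d_b(a,a_i)\leq R,\qquad\rho(a,a_i)\geq L,\qquad(a_i|a_j)_a\leq C_0\quad(i\neq j).
\]
By \eqref{hyp}, for any point $p$ at least two successors satisfy $(p|a_i)_a\leq C_0$.

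Label the vertices of a rooted binary tree by points of $A$ as follows. The root has any label, and its children are labelled by two successors of that label. If a vertex has label $a$ and its parent has label $p$, label its children by two successors of $a$ satisfying $(p|a_i)_a\leq C_0$.

Let $x_0,\dots,x_m$ be the labels along a path without backtracking. Consecutive labels are at $\rho$-distance at least $L$, and $(x_{i-1}|x_{i+1})_{x_i}\leq C_0$. We claim that $(x_0|x_{i+1})_{x_i}\leq C_0$ for all $i$. This is clear for $i=0$. If it holds for $i-1$, then
\[
(x_0|x_{i-1})_{x_i}=\rho(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}\geq L-C_0>C_0,
\]
and \eqref{hyp} gives it for $i$. Consequently $\rho(x_0,x_{i+1})\geq\rho(x_0,x_i)+L-2C_0$, and $\rho(x_0,x_m)\geq L$ for $m\geq1$.

By \eqref{lip}, the labels of distinct vertices are at $d_b$-distance greater than $1$. Hence, for every $k$, a $d_b$-ball of radius $kR$ contains a $1$-separated set of $2^k$ points. This contradicts the polynomial growth of unstable leaves.
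\end{proof}

\section{Actions on the Line}

By Proposition \ref{nobranch}, any three points of $T$ lie on an arc, so $T$ carries a linear order, unique up to reversal. The images of closed discs in $A$ are arcs or points, and they exhaust $T$. There are no endpoints, since these would form a finite $\Gamma$-invariant set. Thus $T$ is order isomorphic to $\R$.

We obtain an action of $G$ on $\R$ by homeomorphisms, and an equivariant continuous surjection $\varphi:A\to\R$ for which all the sets $\{\varphi>c\}$ and $\{\varphi<c\}$ are connected. Let $\Gamma^+$ be the subgroup of $\Gamma$ preserving the orientation of $\R$, and $\Delta\leq\Gamma^+$ the subgroup acting trivially. Both are normal in $G$, and $F^2$ preserves the orientation of $\R$.

\begin{lemma}\label{free}
The group $\Gamma^+/\Delta$ acts freely on $\R$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\Gamma^+\setminus\Delta$ has a fixed point. After inverting $\gamma$ or reversing $\R$ if necessary, there are $p<q$ with $\gamma p=p$ and $\gamma^kq\searrow p$. By Lemma \ref{dense}, some $h\in\Gamma^+F^2$ satisfies $p<hp<q$. Choose $p'>p$ with $hp'<q$. For large $k$, the element $\gamma^kh$ has degree two and maps $[p,p']$ into itself. This contradicts Lemma \ref{nonest}.
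\end{proof}

\begin{lemma}\label{open}
The function $\varphi$ has no local maxima or minima, strict or not.
\end{lemma}

\begin{proof}
Suppose that $\varphi\leq\varphi(a)$ on the $d_b$-ball of radius $\varepsilon$ about $a$. Choose $g_n\in\Gamma^+F^{2n}$ so that a subsequence of $g_n(a,b)$ converges to some $(a_\infty,b_\infty)$. We have $\varphi\leq\varphi(g_na)$ on the $d_{g_nb}$-ball of radius $\lambda^{2n}\varepsilon$ about $g_na$. Along the subsequence, these balls eventually contain any given point. So $\varphi\leq\varphi(a_\infty)$ everywhere, contradicting surjectivity. Minima are excluded in the same way.
\end{proof}

We will need Schoenflies' converse to the Jordan curve theorem (\cite[Chapter VI]{Nw}). It states that a closed subset of the $2$-sphere with exactly two complementary domains, from each of which all of its points are accessible, is a simple closed curve.

\begin{lemma}\label{line}
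The set $\varphi^{-1}(0)$ is homeomorphic to $\R$.
\end{lemma}

\begin{proof}
In the sphere $A\cup\{\infty\}$, the closed set $\varphi^{-1}(0)\cup\{\infty\}$ has two complementary domains. By symmetry, it suffices to prove accessibility from $\{\varphi>0\}$. For $k\geq1$, join a point with $\varphi=k$ to a point with $\varphi=k+1$ inside $\{\varphi>k-1\}$. Concatenating such paths shows that $\infty$ is accessible.

By Lemma \ref{open}, for each $(a,b)$ there is a point $a'$ with $d_b(a,a')<1$ such that $\varphi>\varphi(a)$ on a closed $d_b$-ball about $a'$. This condition is open in $(a,b)$. By cocompactness of $\Gamma^+$, the radius may be taken to be a fixed $\varepsilon>0$.

Let $Y$ be the set of quadruples $(a,b,a',a'')$ such that $a'$ and $a''$ are at $d_b$-distance at most $1$ from $a$, and $\varphi\geq\varphi(a)$ on the open $d_b$-balls of radius $\varepsilon\Lambda^{-2}$ about both. The set $Y$ is closed, and $\Gamma^+$ acts cocompactly on it. For a quadruple in $Y$, Lemma \ref{open} shows that $a'$ and $a''$ lie in the connected set $\{\varphi>\varphi(a)\}$. They therefore lie in a connected open set with compact closure in $\{\varphi>\varphi(a)\}$. The same open set serves for all nearby quadruples. Hence there is a uniform $R$ such that $a'$ and $a''$ are joined by a path in $\{\varphi>\varphi(a)\}$ that stays within $d_b$-distance $R$ of $a$.

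Now let $\varphi(a)=0$ and fix $b$. Applying the second paragraph to $F^{2k}(a,b)$, we find points $a_k$ with $d_{b,2k}(a,a_k)<1$ such that $\varphi>0$ on the $d_{b,2k}$-ball of radius $\varepsilon$ about $a_k$. The image of $(a,b,a_k,a_{k+1})$ under $F^{2k}$ lies in $Y$. So $a_k$ and $a_{k+1}$ are joined in $\{\varphi>0\}$ within $d_b$-distance $R\lambda^{-2k}$ of $a$. The concatenation of these paths converges to $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both conditions are invariant under topological conjugacy. An algebraic Anosov diffeomorphism has global product structure (\cite[Theorem 1.1]{H}). The lifts of the positive powers of an affine model have the form $x\mapsto c\Psi(x)$, where $\Psi$ is a hyperbolic automorphism of a simply connected nilpotent Lie group. Induction along the lower central series shows that $x\mapsto x\Psi(x)^{-1}$ is surjective, so each lift has a fixed point.

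Conversely, suppose that $f$ has global product structure and is full. Replacing $f$ by $f^{-1}$ if necessary, assume that $\dim E^u=2$. By Theorem \ref{treethm} and Proposition \ref{nobranch}, either $f$ is algebraic or we are in the situation of this section.

H\"older's theorem states that a group acting freely on the line by homeomorphisms is abelian (see \cite[Section 2.2]{Na}). By Lemma \ref{free}, it applies to $\Gamma^+/\Delta$. By Lemmas \ref{dense} and \ref{line}, it applies to the action of $\Delta$ on $\varphi^{-1}(0)$. Thus $\Gamma^+$ is metabelian. It is the fundamental group of a closed aspherical manifold, so it is a torsion-free Poincar\'e duality group. Bieri proved that solvable Poincar\'e duality groups are polycyclic (\cite{Bi}). In particular, $\Delta\cong\mathbb{Z}^m$ for some $m\geq0$.

The group $\Gamma^+$ acts on $\Delta$ by commuting integer matrices. Put them simultaneously in triangular form, with diagonal characters $\chi_1,\dots,\chi_m:\Gamma^+\to\mathbb{C}^*$. Conjugation by $F$ permutes these characters, so conjugation by some $F^n$, $n\geq1$, fixes each of them. For $\gamma,\delta\in\Gamma^+$ we have
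\[
\delta(\gamma F^n)\delta^{-1}=\bigl(\delta\gamma\,F^n\delta^{-1}F^{-n}\bigr)F^n.
\]
Hence $\chi_j(\gamma)$ depends only on the $\Gamma^+$-conjugacy class of $\gamma F^n$. By Lemma \ref{full}, each $\chi_j$ has finite image.

The common kernel of the $\chi_j$ therefore has finite index in $\Gamma$. It contains $\Delta$, acts on $\Delta$ by unipotent triangular matrices, and has abelian quotient by $\Delta$. So it is nilpotent, and $f$ is algebraic by Theorem \ref{known}.
\end{proof}

\begin{example}
The infranilmanifold in Theorem \ref{main} need not be flat, in contrast with codimension one. Der\'e (\cite[Theorem 3.4]{De}) constructed Anosov automorphisms of nilmanifolds of nilpotency class two with exactly two eigenvalues of modulus greater than one. $\blacksquare$
\end{example}

\begin{thebibliography}{99}

\bibitem{Bi} R. Bieri, \textit{Gruppen mit Poincar\'e-Dualit\"at}, Comment. Math. Helv. 47 (1972).

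\bibitem{B} M. Brin, \textit{Nonwandering points of Anosov diffeomorphisms}, Ast\'erisque 49 (1977).

\bibitem{BM} M. Brin and A. Manning, \textit{Anosov diffeomorphisms with pinched spectrum}, Lecture Notes in Math. 898, Springer, 1981.

\bibitem{Dk} K. Dekimpe, \textit{What an infra-nilmanifold endomorphism really should be}, arXiv:1008.4500.

\bibitem{De} J. Der\'e, \textit{A new method for constructing Anosov Lie algebras}, arXiv:1312.2872.

\bibitem{F} J. Franks, \textit{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

\bibitem{H} A. Hammerlindl, \textit{Polynomial global product structure}, arXiv:1203.5319.

\bibitem{KS} B. Kalinin and V. Sadovskaya, \textit{On local and global rigidity of quasi-conformal Anosov diffeomorphisms}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{LL} G. Levitt and M. Lustig, \textit{Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

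\bibitem{M} A. Manning, \textit{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974).

\bibitem{Na} A. Navas, \textit{Groups of Circle Diffeomorphisms}, University of Chicago Press, 2011.

\bibitem{Nk} V. Nekrashevych, \textit{Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds}, arXiv:1210.7383.

\bibitem{Nh} S. Newhouse, \textit{On codimension one Anosov diffeomorphisms}, Amer. J. Math. 92 (1970).

\bibitem{Nw} M. H. A. Newman, \textit{Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{P} S. J. Patterson, \textit{The limit set of a Fuchsian group}, Acta Math. 136 (1976).

\bibitem{S} S. Smale, \textit{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967).

\bibitem{WY} S. Wenger and R. Young, \textit{Lipschitz homotopy groups of the Heisenberg groups}, Geom. Funct. Anal. 24 (2014).

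\bibitem{Z} J. Zhang, \textit{On the global product structure for uniformly quasiconformal Anosov diffeomorphisms}, arXiv:2311.00251.

\bibitem{Zu} R. Z\"ust, \textit{Some results on maps that factor through a tree}, Anal. Geom. Metr. Spaces 3 (2015).

\end{thebibliography}

\end{document}
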